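\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\I{\mathbb{I}}
\def\P{\mathbb{P}}
\def\Ec{\mathcal{E}}
\def\Gc{\mathcal{G}}
\def\Mc{\mathcal{M}}
\def\Nc{\mathcal{N}}
\def\eps{\varepsilon}
\def\ol{\overline}
\def\ul{\underline}
\def\dist{\operatorname{dist}}
\def\tr{\operatorname{tr}}

\begin{document}

\title{Long-run values of robust switching control and\\ Isaacs systems without ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long time behavior of periodic systems of quasi variational inequalities that cover robust switching control and general zero-sum stochastic differential games. We assume no dissipativity, ellipticity, coercivity, convexity or controllability. The model carries a parameter $\kappa$, the size of the uncertainty on its coefficients. We prove that, for every $\kappa$ outside a countable set, the long-run average value and the vanishing discount value exist and coincide at almost every initial state. The limit may depend on the state. For the same values of $\kappa$, the system with rapidly oscillating coefficients has a strong two-scale limit. We also characterize, up to countably many $\kappa$, when the limit is constant. A smooth counterexample shows that uncertainty on the drift alone does not suffice when the volatility depends on the state.
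\end{abstract}

\section{Introduction}

This paper concerns the parabolic system of quasi variational inequalities
\begin{equation}\label{par}
\min\big\{\partial_TV_i-F_i^\kappa(x,DV_i,D^2V_i),\ V_i-\Mc_iV\big\}=0,\qquad V_i(0,\cdot)=0,
\end{equation}
for $T>0$, $x\in\T^d=\R^d/\Z^d$ and $i\in\I_m=\{1,\dots,m\}$, and its elliptic counterpart with discount rate $\beta>0$,
\begin{equation}\label{ell}
\min\big\{\beta V^\beta_i-F_i^\kappa(x,DV^\beta_i,D^2V^\beta_i),\ V^\beta_i-\Mc_iV^\beta\big\}=0.
\end{equation}
Here $\Mc_iV=\max_{j\ne i}(V_j-c_{ij})$ and
\begin{equation}\label{F}
F_i^\kappa(x,p,M)=\sup_{a\in A}\inf_{u\in U}\Big[b^\kappa\cdot p+\tfrac12\tr\big(\sigma^\kappa(\sigma^\kappa)^\top M\big)+f^\kappa\Big](x,i,a,u).
\end{equation}
These are the dynamic programming equations of a game in which the state has drift $b^\kappa$ and volatility $\sigma^\kappa$. A controller chooses $a$ and the regime $i$, earns the running reward $f^\kappa$, and pays $c_{ij}$ for each switch from $i$ to $j$. Nature chooses $u$ against the controller. The real parameter $\kappa$ measures how much uncertainty is left in the hands of nature. When $A$ is a singleton, this is the robust switching problem of Bayraktar, Cosso and Pham \cite{BCP16,BCP17}. When $m=1$ the obstacle is absent, and \eqref{par} is a general degenerate Isaacs equation.

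The basic question is whether $V(T,\cdot)/T$ and $\beta V^\beta$ have a common limit as $T\to\infty$ and $\beta\to0$. Positive answers usually rest on a mechanism that makes the state forget its starting point. This may be ellipticity, as in the work of Lions and Perthame \cite{LP} and of Menaldi, Perthame and Robin \cite{MPR} on impulse and switching control. It may also be coercivity \cite{LPV}, or controllability or non-resonance \cite{AL,AB}. In \cite{BCP17}, which is set in $\R^d$ and allows degenerate noise, it is a dissipativity condition under which any two trajectories approach each other exponentially fast. In all these cases the limit is a constant.

Much less is known without such a mechanism. For a single player, a state-dependent limit exists when the dynamics is nonexpansive \cite{QR,BGQ}. For differential games there are results for special Hamiltonians in dimension two \cite{Car}, and under nonexpansivity together with a monotonicity condition \cite{CQ}. No unconditional theorem is possible. Time averages can diverge for an uncontrolled flow \cite{Tak}. Moreover, the theorem of Bewley and Kohlberg \cite{BK} for finite stochastic games fails when the action sets or the state space are merely compact \cite{Vig,Zil}.

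Our purpose is to show that, in a robust model, divergence is exceptional. Take any periodic Lipschitz coefficients. Allow nature to add a drift of size at most $\kappa$, and to move by at most $\kappa$ the point at which the coefficients are evaluated. If the volatility does not depend on $x$, the additional drift alone is enough. We prove that, \emph{for all but countably many $\kappa$},
\begin{equation}\label{main}
\lim_{T\to\infty}\frac{V_i(T,x)}{T}\ =\ \lim_{\beta\to0}\beta V_i^\beta(x)\ =\ \Lambda(\kappa,x)\qquad\text{for almost every }x.
\end{equation}

We obtain \eqref{main} together with a result on the homogenization problem
\begin{equation}\label{hom}
\min\Big\{\partial_tv^\eps_i-F_i^\kappa\Big(\frac z\eps,Dv_i^\eps,\eps D^2v_i^\eps\Big),\ v_i^\eps-\max_{j\neq i}(v_j^\eps-\eps c_{ij})\Big\}=0,\qquad v_i^\eps(0,\cdot)=g,
\end{equation}
posed for $(t,z)\in(0,\infty)\times\R^d$. Without coercivity or ellipticity, homogenization in the usual sense can fail; see \cite{BT} and the recent paper \cite{Cap}. We show that, for all but countably many $\kappa$, there is nevertheless a profile $W$ such that $v_i^\eps(t,z)-W(t,z,z/\eps)\to0$ in $L^1_{\rm loc}$. To our knowledge, both results are new even for a single first-order equation.

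The proof compares the upper limits at a level $\kappa'$ with the lower limits at any level $\kappa<\kappa'$. The difficulty is that there are in general no correctors and no equicontinuity, so the perturbed test function method of Evans \cite{Ev} does not apply directly. We use the gap between the two levels twice. First, it forces the upper limit to have a local maximum, and the lower limit a local minimum, wherever their difference is largest. Near such a point the original solutions form high peaks and deep wells, whose sizes are unrelated because they come from different sequences of horizons. Second, the gap lets us turn one deep well into a local supersolution with infinitely high walls. That supersolution can be compared with peaks of any height.

The closest precedent for discarding countably many control ranges is the theory of control sets of Colonius and Kliemann \cite{CK}, which concerns one deterministic player. Gr\"une \cite{Gr} uses control sets to relate discounted and average values. Moving the argument of the coefficients is Krylov's shaking \cite{Kr}, which Barles and Jakobsen \cite{BJ} applied to switching systems. We also use the half-relaxed limits of Barles and Perthame (see \cite[Section 6]{CIL}) and the notion of dominion from Hochart \cite{Ho}.

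Section \ref{S:setting} contains the assumptions and the statements. Section \ref{S:local} compares peaks with wells. Section \ref{S:limits} deduces a comparison principle for two-scale limits, and from it the convergence theorems. The counterexample is built in the Appendix.

\section{Setting of the problem and main results}\label{S:setting}

\subsection{Notation and assumptions}

The sets $A$ and $U$ are compact metric spaces, and $\kappa$ ranges over an interval $K\subset\R$. We write $[z]$ for the class of $z\in\R^d$ in $\T^d$, and $|x-y|$ for the distance on $\T^d$.

\medskip
\noindent{\bf (H1)}
\begin{itemize}
\item[(i)] For each $\kappa$, the functions $b^\kappa,\sigma^\kappa,f^\kappa$ are continuous on $\T^d\times\I_m\times A\times U$, and Lipschitz in $x$ uniformly in $(i,a,u)$.
\item[(ii)] The constants $c_{ij}$, $i\ne j$, are nonnegative, and every cycle of switches has positive total cost.
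\end{itemize}

The second assumption says that nature becomes strictly stronger as $\kappa$ increases.

\medskip
\noindent{\bf (H2)} For all $\kappa<\kappa'$ in $K$ and $\eta>0$, there is $\delta\in(0,1/4]$ such that, for all $i,p,M$,
\begin{equation}\label{slack}
F_i^{\kappa'}(y,p,M)+\delta|p|\ \le\ F_i^\kappa(x,p,M)+\eta\qquad\text{whenever }|x-y|\le\delta.
\end{equation}

\begin{Remark}\label{R:ex}
Assumption {\bf (H2)} concerns the way uncertainty is parametrized, and does not restrict the reference model. Let $b,\sigma,f$ be any coefficients as in {\bf (H1)}, with Hamiltonians $F_i$. After enlarging the control sets, each of the following families has the form \eqref{F} and satisfies {\bf (H2)}.

(a) \emph{Arbitrary volatility.} For $\kappa\ge0$, nature also chooses $e,e'\in\R^d$ with $|e|,|e'|\le\kappa$, and the coefficients are
\[
b(x+e,i,a,u)+e',\qquad \sigma(x+e,i,a,u),\qquad f(x+e,i,a,u).
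\]
Any $\delta\le\kappa'-\kappa$ works: compare the choice $(e,e')$ at $x$ with the choice $(e+x-y,\ e'-\delta p/|p|)$ at $y$.

(b) \emph{Volatility independent of $x$.} If $\sigma=\sigma(i,a,u)$, and in particular for first-order equations, take
\[
F_i^\kappa=F_i-\kappa|p|,\qquad \kappa\in\R.
\]
Then \eqref{slack} follows from $|F_i(x,p,M)-F_i(y,p,M)|\le C|x-y|(1+|p|)$. An example is the G-equation with an arbitrary periodic Lipschitz flow, where $\kappa$ is the flame speed.

(c) \emph{Uncertainty balls.} Let $\Pi$ be the orthogonal projection on a subspace that contains the range of every $\sigma(x,i,a,u)$. Nature replaces $(b,\sigma)$ by $(b+e,\sigma+\Pi\Gamma)$, with $|e|\le\kappa$ and $\|\Gamma\|\le\kappa$. One checks \eqref{slack} as in (a), absorbing $b(x)-b(y)$ into $e$ and $\sigma(x)-\sigma(y)$ into $\Gamma$.
\end{Remark}

Let $H_i^\kappa$ be defined by \eqref{F} with $f^\kappa=0$, and set $H^\kappa=\max_iH_i^\kappa$. These functions are positively homogeneous in $(p,M)$. For each $\kappa$ there is a constant $C$ such that
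\begin{equation}\label{lip}
|F_i^\kappa-H_i^\kappa|\le C,\qquad |F_i^\kappa(x,p,M)-F_i^\kappa(x,p',M')|\le C\big(|p-p'|+\|M-M'\|\big).
\end{equation}
Multiplying $(p,M)$ by a large factor in \eqref{slack}, we get
\begin{equation}\label{slackH}
H_i^{\kappa'}(y,p,M)+\delta|p|\ \le\ H_i^\kappa(x,p,M)\qquad\text{whenever }|x-y|\le\delta.
\end{equation}
We write $H^\kappa[w]\ge0$ if $w$ is bounded, upper semicontinuous, and $H^\kappa(x,p,M)\ge0$ for all $x$ and $(p,M)\in J^{2,+}w(x)$. We define $H^\kappa[w]\le0$ symmetrically, with lower semicontinuity and $J^{2,-}$.

Solutions are understood in the viscosity sense. At each $(x,i)$, a subsolution satisfies at least one of the two inequalities, and a supersolution satisfies both. The datum $g$ in \eqref{hom} is bounded and uniformly continuous on $\R^d$. Under {\bf (H1)}, problems \eqref{par}, \eqref{ell} and \eqref{hom} have a comparison principle and a unique continuous solution, among functions that are bounded (on finite time intervals). This is standard; see \cite{IK,CIL,BCP16}. A different admissible initial condition in \eqref{par} changes $V$ by a bounded amount.

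We use the theorem on sums \cite[Theorem 3.2]{CIL} in the following form. Let $\phi$ and $-\psi$ be upper semicontinuous, let $\chi\in C^2$, and suppose $\phi(x)-\psi(y)-\chi(x-y)$ has a local maximum at $(x,y)$. Then there are matrices $X\le Y$ such that $(p,X)\in\ol J^{2,+}\phi(x)$ and $(p,Y)\in\ol J^{2,-}\psi(y)$, where $p=D\chi(x-y)$.

\subsection{Main results}

The dependence of the solutions on $\kappa$ is left implicit.

\begin{Theorem}\label{T:value}
Let {\bf (H1)} and {\bf (H2)} hold. There are sets $\Ec_\kappa\subset\T^d$, $\kappa\in K$, and a countable set $\Nc\subset K$, with the following properties.
\begin{itemize}
\item[\rm(i)] Each $x\in\T^d$ belongs to $\Ec_\kappa$ for at most countably many $\kappa$. If $\kappa\notin\Nc$, then $\Ec_\kappa$ is Lebesgue-null and meager.
\item[\rm(ii)] If $\kappa\in K$ and $x\notin\Ec_\kappa$, there is a number $\Lambda(\kappa,x)$ such that, for all $i$,
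\[
\lim_{T\to\infty,\ y\to x}\frac{V_i(T,y)}{T}\ =\ \lim_{\beta\to0,\ y\to x}\beta V_i^\beta(y)\ =\ \Lambda(\kappa,x).
\]
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{T:hom}
Let {\bf (H1)} and {\bf (H2)} hold. The sets in Theorem \ref{T:value} can be chosen so that the following is true for every $g$. If $x\notin\Ec_\kappa$, the limit
\[
W(t,z,x)=\lim v_i^\eps(t',z')\qquad\text{as }\eps\to0,\quad (t',z')\to(t,z),\quad [z'/\eps]\to x,
\]
exists for all $(t,z)$ and does not depend on $i$. If $\kappa\notin\Nc$, then, for $1\le p<\infty$,
\[
v_i^\eps(t,z)-W(t,z,[z/\eps])\ \longrightarrow\ 0\qquad\text{in }L^p_{\rm loc}([0,\infty)\times\R^d),
\]
and $v_i^\eps$ converges weakly in this space to $\int_{\T^d}W(\cdot,\cdot,x)\,dx$.
\end{Theorem}

We next determine when the limit is constant. A nonempty closed set $P\subset\T^d$ is a \emph{dominion of the controller} at level $\kappa$ if $H^\kappa(x,D\varphi(x),D^2\varphi(x))\ge0$ whenever $\varphi\in C^2$ and $\varphi|_P$ has a local minimum at $x$. A \emph{dominion of nature} is defined with local maxima and the opposite inequality. These are the infinitesimal conditions for a player to keep the state in the set. Let $K_0$ be the set of levels at which every dominion of the controller meets every dominion of nature. It does not depend on the reward.

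\begin{Theorem}\label{T:erg}
Let {\bf (H1)} and {\bf (H2)} hold. For all but countably many $\kappa\in K_0$, the functions $V_i(T,\cdot)/T$ and $\beta V_i^\beta$ converge uniformly to one and the same constant, and $v_i^\eps$ converges locally uniformly for every $g$. Conversely, if $m=1$ and $\kappa\notin K_0$, there is a Lipschitz reward $f=f(x)$ for which $\beta V^\beta$ has no constant limit.
\end{Theorem}

\begin{Remark}
In example (c) with $\Pi$ the identity, $K_0$ contains every $\kappa>0$. Indeed, let $P\ne\T^d$ be closed and nonempty, let $y\notin P$, and let $x\in P$ be nearest to $y$. The function $\varphi=-\exp(-N|\cdot-y|^2)$, defined near $x$ after lifting to $\R^d$, has a local minimum on $P$ at $x$. Nature can make the volatility in the direction $x-y$ at least $\kappa$, so $H^\kappa(x,D\varphi,D^2\varphi)<0$ for large $N$. Hence $\T^d$ is the only dominion of the controller. Thus \emph{any} periodic model has a constant long-run value for all but countably many radii of drift and volatility uncertainty.
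\end{Remark}

\begin{Remark}
(i) In general $\Lambda$ depends on $x$. In example (b), take $d=m=1$, $\sigma=0$, $b=-\sin4\pi x$, $f=\cos2\pi x$ and $|\kappa|<1$. The arcs $|x|\le1/8$ and $|x-1/2|\le1/8$ are invariant. The reward is at least $1/\sqrt2$ on the first and at most $-1/\sqrt2$ on the second.

(ii) Exceptional levels do occur. In example (b), take $m=1$, $\sigma=0$, and let $b$ be Bowen's planar field with an attracting heteroclinic cycle, placed in $\T^2$. For a suitable $f$, time averages at $\kappa=0$ diverge on an open set \cite{Tak}.

(iii) Our proofs use the compactness of the state space, so they do not cover the setting of \cite{BCP17} in $\R^d$. They concern limits of values; we do not construct strategies that are nearly optimal for all long horizons at once.
\end{Remark}

The last result shows that the restriction on $\sigma$ in example (b) cannot be removed.

\begin{Theorem}\label{T:counter}
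On $(\R/2\pi\Z)^5$ there is a Hamiltonian $F$ of the form \eqref{F}, with $m=1$, $C^\infty$ coefficients and an uncontrolled volatility $\sigma(x)$, with the following property. For $F^\kappa=F-\kappa|p|$, for every $\kappa\in[0,1/2]$, and for every $x$ in a fixed nonempty open set,
\[
\liminf_{T\to\infty}\frac{V(T,x)}{T}=0,\qquad\limsup_{T\to\infty}\frac{V(T,x)}{T}=1.
\]
\end{Theorem}

\section{Local comparison for the ergodic system}\label{S:local}

For $(\ell,q)\in\R\times\R^d$, the ergodic system at level $\kappa$ is
\begin{equation}\label{cell}
\min\big\{\ell-F_i^\kappa(x,q+D\phi_i,D^2\phi_i),\ \phi_i-\Mc_i\phi\big\}=0.
\end{equation}
It may have no solution on $\T^d$ for any $\ell$. We work instead with sequences of local sub- and supersolutions. Set $\hat c=\max_{i\ne j}c_{ij}$, with $\hat c=0$ if $m=1$.

\begin{Definition}\label{D:peak}
Let $O\subset\T^d$ be open and $x_0\in O$. An \emph{$(\ell,q)$-peak at $x_0$ in $O$}, of level $\kappa$, consists of numbers $R_n\to\infty$ and bounded upper semicontinuous functions $\phi_i^n\le0$ on $\ol O$, with $|\phi_i^n-\phi_j^n|\le\hat c$, such that:
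\begin{itemize}
\item[(i)] $\phi^n(x_n)/R_n\to0$ for some sequence $x_n\to x_0$;
\item[(ii)] $\phi^n$ is a subsolution of \eqref{cell} at each $(x,i)\in O\times\I_m$ where $|\phi_i^n(x)|<R_n$.
\end{itemize}
An \emph{$(\ell,q)$-well} is defined in the same way, with lower semicontinuous functions $\psi_i^n\ge0$ that satisfy $\psi_i^n\ge\Mc_i\psi^n$ on $\ol O$, and with ``supersolution'' in (ii).

The \emph{core} of a peak is the set of $x\in\ol O$ such that, along a subsequence, $\phi^n(y_n)/R_n\to0$ for some $y_n\to x$. The core of a well is defined likewise. Cores are closed and contain $x_0$.
\end{Definition}

The obstacle is handled by the usual argument.

\begin{Lemma}\label{L:loop}
Let $\phi,\psi\in\R^m$, with $\psi_i\ge\Mc_i\psi$ for all $i$. Then some index $i$ maximizing $\phi_i-\psi_i$ satisfies $\phi_i>\Mc_i\phi$.
\end{Lemma}

\begin{proof}
Otherwise, for each maximizer $i$ there is $j\ne i$ with $\phi_i\le\phi_j-c_{ij}$. Since $\psi_i\ge\psi_j-c_{ij}$, the index $j$ is also a maximizer. Iterating gives a cycle of total cost at most zero, contrary to {\bf (H1)}.
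\end{proof}

The next result is the central step of the paper. It assumes no relation between the scales of the peak and of the well.

\begin{Proposition}\label{P:local}
Let {\bf (H1)} and {\bf (H2)} hold, and let $\kappa<\kappa'$. Consider an $(\ell',q)$-peak of level $\kappa'$ with core $P$, and an $(\ell,q)$-well of level $\kappa$ with core $B$, both at $x_0$ in $O$. If $P\cap B\subset O$, then $\ell'\le\ell$.
\end{Proposition}

\begin{proof}
Denote the well by $(\psi^n,R_n)$ and the peak by $(\phi^k,R_k')$. Any sequence of functions on a compact metric space has a $\Gamma$-convergent subsequence \cite[Theorem 8.5]{DM}. Applying this to $\psi_1^n/R_n$, we may assume that
\begin{equation}\label{recovery}
\text{each }y\in B\text{ is the limit of a full sequence }(y_n)\text{ with }\psi^n(y_n)/R_n\to0.
\end{equation}
The extraction can only shrink $B$, and $x_0$ remains in $B$.

Fix $\kappa_1\in(\kappa,\kappa')$ and $\eta>0$. Choose $\delta$ such that \eqref{slack} holds for both pairs $(\kappa,\kappa_1)$ and $(\kappa_1,\kappa')$. Write $d_B=\dist(\cdot,B)$. Since $P$ and $B$ are compact and $P\cap B\subset O$, there is $\rho\in(0,\delta/4)$ such that
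\begin{equation}\label{Oprime}
P\cap\{d_B\le4\rho\}\ \subset\ O':=\big\{x:\dist(x,\T^d\setminus O)>4\rho\big\}.
\end{equation}
Here $O'=\T^d$ if $O=\T^d$. Set $\Omega=O'\cap\{d_B<4\rho\}$, an open set containing $x_0$.

\smallskip
\noindent{\bf Step I.} \emph{Inside $O$, the set $B$ is a dominion of nature.} Let $\varphi\in C^2$, and suppose $\varphi|_B$ has a local maximum at $y\in B\cap O$. We claim that
\begin{equation}\label{dominion}
H_i^\kappa\big(y,D\varphi(y),D^2\varphi(y)\big)\le0\qquad\text{for all }i.
\end{equation}
Subtracting $|\cdot-y|^4$, we may assume that the maximum is strict on $B\cap D$, where $D\subset O$ is a closed ball centered at $y$. Fix $i$, take $y_n$ from \eqref{recovery}, and set $S_n=\big(R_n(1+\psi_i^n(y_n))\big)^{1/2}$. Then
\[
S_n\to\infty,\qquad \psi_i^n(y_n)/S_n\to0,\qquad S_n/R_n\to0.
\]
Let $\xi_n$ minimize $\psi_i^n-S_n\varphi$ on $D$. For large $n$,
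\[
0\ \le\ \psi_i^n(\xi_n)\ \le\ \psi_i^n(y_n)+S_n\big(\varphi(\xi_n)-\varphi(y_n)\big).
\]
Dividing by $R_n$ shows that $\psi_i^n(\xi_n)/R_n\to0$, so every limit point $\xi$ of $(\xi_n)$ lies in $B$. Dividing by $S_n$ shows that $\varphi(\xi)\ge\varphi(y)$. Hence $\xi_n\to y$. For large $n$ the supersolution property gives
\[
F_i^\kappa\big(\xi_n,\,q+S_nD\varphi(\xi_n),\,S_nD^2\varphi(\xi_n)\big)\le\ell.
\]
We divide by $S_n$ and use \eqref{lip} to obtain \eqref{dominion}.

\smallskip
\noindent{\bf Step II.} \emph{A barrier around $B$.} For $N>0$, set
\[
\Phi(r)=4\rho N\log\frac{4\rho}{4\rho-r}\quad(0\le r<4\rho),\qquad \Phi(r)=+\infty\quad(r\ge4\rho),\qquad h=\Phi(d_B).
\]
Note that $\Phi'\ge N$. We claim that, if $N$ is large, then for all $i$,
\begin{equation}\label{barrier}
F_i^{\kappa_1}(x,q+p,M)\le\ell\qquad\text{for }x\in\Omega\setminus B,\quad (p,M)\in J^{2,-}h(x).
\end{equation}
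Let $\varphi$ touch $h$ from below at $x$, with derivatives $(p,M)$. Let $y\in B$ be nearest to $x$. Then $0<|x-y|<4\rho$, so $y\in O$. For $y'\in B$ near $y$,
\[
\varphi(y'+x-y)\ \le\ h(y'+x-y)\ \le\ \Phi(|x-y|)\ =\ \varphi(x).
\]
Step I therefore gives $H_i^\kappa(y,p,M)\le0$. Comparing $\varphi$ and $h$ along the segment from $x$ to $y$ gives $|p|\ge N$. By \eqref{slackH} and \eqref{lip},
\[
F_i^{\kappa_1}(x,q+p,M)\ \le\ -\delta N+C(1+|q|).
\]
This proves \eqref{barrier} for a large $N$, which is now fixed.

\smallskip
\noindent{\bf Step III.} \emph{A supersolution with infinitely high walls.} For $x\in\ol{O'}$, set
\[
\tilde\psi_i^n(x)=\min_{|e|\le\rho}\psi_i^n(x+e).
\]
These functions are lower semicontinuous and satisfy $\tilde\psi_i^n\ge\Mc_i\tilde\psi^n$. A test function touching $\tilde\psi_i^n$ from below at $x\in O'$ touches $\psi_i^n$ from below, after translation, at a minimizing point $x+e\in O$. So, by \eqref{slack},
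\begin{equation}\label{eroded}
F_i^{\kappa_1}(x,q+p,M)\le\ell+\eta\qquad\text{if }x\in O',\quad \tilde\psi_i^n(x)<R_n,\quad (p,M)\in J^{2,-}\tilde\psi_i^n(x).
\end{equation}

The compact set $\ol O\cap\{d_B\ge\rho\}$ does not meet the core $B$. Hence there is $\zeta\in(0,1/2)$ such that $\psi_i^n\ge2\zeta R_n$ on this set, for all $i$ and all large $n$. On the other hand, \eqref{recovery} applied to a finite $\rho/2$-net of $B$ shows that $\tilde\psi^n/R_n\to0$ uniformly on $B\cap\ol{O'}$. We can therefore fix one value of $n$ such that, in $\ol{O'}$ and for all $i$,
\begin{equation}\label{order}
\tilde\psi_i^n<\zeta R_n\ \text{ on }B,\qquad \tilde\psi_i^n\ge2\zeta R_n\ \text{ on }\{d_B\ge2\rho\},\qquad \Phi(3\rho)<\zeta R_n.
\end{equation}
Define $\Psi_i\colon\ol{O'}\to[0,+\infty]$ by
\[
\Psi_i=\begin{cases}\min\{\tilde\psi_i^n,\ \zeta R_n+h\}&\text{where }d_B<3\rho,\\ \zeta R_n+h&\text{where }d_B>2\rho.\end{cases}
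\]
By \eqref{order}, the two formulas agree on their overlap. So $\Psi_i$ is lower semicontinuous, and it is finite exactly where $d_B<4\rho$. It satisfies $\Psi_i\ge\Mc_i\Psi$ there, since this property is preserved by minima.

Again by \eqref{order}, we have $\tilde\psi_i^n<R_n$ wherever this function realizes the minimum, and $\zeta R_n+h$ never realizes the minimum on $B$. Thus \eqref{barrier} and \eqref{eroded} give
\begin{equation}\label{Psi}
F_i^{\kappa_1}(x,q+p,M)\le\ell+\eta\qquad\text{for all }x\in\Omega,\quad (p,M)\in J^{2,-}\Psi_i(x).
\end{equation}

\smallskip
\noindent{\bf Step IV.} \emph{Comparison with the peak.} Let $(\xi_k,i_k)$ maximize $\phi_i^k(x)-\Psi_i(x)$ over $\ol{O'}\times\I_m$. By Lemma \ref{L:loop}, we may assume $\phi_{i_k}^k(\xi_k)>\Mc_{i_k}\phi^k(\xi_k)$. The function $\Psi$ is nonnegative, independent of $k$, and bounded near $x_0$. With $x_k\to x_0$ as in Definition \ref{D:peak}, it follows that
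\[
0\ \ge\ \phi_{i_k}^k(\xi_k)\ \ge\ \phi_1^k(x_k)-\Psi_1(x_k)\ =\ o(R_k').
\]
So all limit points of $(\xi_k)$ lie in $P\cap\{d_B\le4\rho\}$, which is contained in $O'$ by \eqref{Oprime}. Fix $k$ so large that $\xi_k\in O'$ and $|\phi_{i_k}^k(\xi_k)|<R_k'$, and drop the index $k$. As $\Psi_i(\xi)$ is finite, $\xi\in\Omega$.

Let $(x_\alpha,y_\alpha)$ maximize
\[
\phi_i(x)-|x-\xi|^4-\Psi_i(y)-\frac{|x-y|^2}{2\alpha}
\]
for $x,y$ in a small closed ball centered at $\xi$ and contained in $\Omega$. As $\alpha\to0$, we have $x_\alpha,y_\alpha\to\xi$ and $\phi_i(x_\alpha)\to\phi_i(\xi)$. By upper semicontinuity, the inequalities $\phi_i(x)>\Mc_i\phi(x)$ and $|\phi_i(x)|<R'$ hold whenever $(x,\phi_i(x))$ is close to $(\xi,\phi_i(\xi))$. The differential inequality for $\phi_i$ is therefore available at such points. The theorem on sums, \eqref{lip}, \eqref{slack} and \eqref{Psi} give $p$ and $X\le Y$ such that
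\[
\ell'\ \le\ F_i^{\kappa'}(x_\alpha,q+p,X)+o(1)\ \le\ F_i^{\kappa_1}(y_\alpha,q+p,Y)+\eta+o(1)\ \le\ \ell+2\eta+o(1).
\]
Let $\alpha\to0$ and then $\eta\to0$.
\end{proof}

\section{Asymptotic behavior of the parabolic and elliptic systems}\label{S:limits}

Assumptions {\bf (H1)} and {\bf (H2)} hold throughout this section. We write $s=(t,z)$ for the slow variables.

\subsection{Comparison for the two-scale problem}

The following notion takes the place of an effective equation.

\begin{Definition}\label{D:two}
Let $W(s,x)$ be upper semicontinuous on $[0,\infty)\times\R^d\times\T^d$ and bounded on finite time intervals. It is a \emph{two-scale subsolution} of level $\kappa$ if, for each $s_0=(t_0,z_0)$ with $t_0>0$, the following two conditions hold.
\begin{itemize}
\item[(a)] $H^\kappa[W(s_0,\cdot)]\ge0$.
\item[(b)] Let $O\ni x_0$ be open and $\varphi=\varphi(s)$ be $C^2$. Suppose that
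\[
W(s,x)-\varphi(s)\le W(s_0,x_0)-\varphi(s_0)\qquad\text{for $s$ near $s_0$ and all }x\in\ol O.
\]
Then, for each $\ell<\partial_t\varphi(s_0)$, there is an $(\ell,D_z\varphi(s_0))$-peak at $x_0$ in $O$, of level $\kappa$, whose core is contained in $\{x:W(s_0,x)=W(s_0,x_0)\}$.
\end{itemize}
\emph{Two-scale supersolutions} are defined with lower semicontinuity, reversed inequalities and wells.
\end{Definition}

The next lemma supplies the local extrema required in (b).

\begin{Lemma}\label{L:flat}
Let $\kappa<\kappa'$, and let $\delta\le1/4$ satisfy \eqref{slackH}. If $H^{\kappa'}[\ol w]\ge0$ and $H^\kappa[\ul w]\le0$, then
\[
\ol w(x)-\ul w(y)\ \le\ \max_{\T^d}(\ol w-\ul w)\qquad\text{whenever }|x-y|<\delta.
\]
\end{Lemma}

\begin{proof}
Set $\chi(e)=|e|^2/(\delta^2-|e|^2)$ and let $\theta>0$. The function $\ol w(x)-\ul w(y)-\theta\chi(x-y)$ attains its maximum on $\{|x-y|<\delta\}$, say at $(\hat x,\hat y)$. Put $p=\theta D\chi(\hat x-\hat y)$. The theorem on sums and \eqref{slackH} give $X\le Y$ with
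\[
0\ \le\ H^{\kappa'}(\hat x,p,X)\ \le\ H^\kappa(\hat y,p,Y)-\delta|p|\ \le\ -\delta|p|.
\]
Hence $p=0$, that is, $\hat x=\hat y$. So $\ol w(x)-\ul w(y)\le\max(\ol w-\ul w)+\theta\chi(x-y)$. Now let $\theta\to0$.
\end{proof}

\begin{Proposition}\label{P:comp}
Let $\kappa<\kappa'$. Let $W$ be a two-scale subsolution of level $\kappa'$, and $Z$ a two-scale supersolution of level $\kappa$. Suppose that $W\le g(z)+\omega(t)$ and $Z\ge g(z)-\omega(t)$ for some modulus of continuity $\omega$. Then $W\le Z$.
\end{Proposition}

\begin{proof}
Suppose that $W>Z$ at some point with $t<T$. For $t,t'\in[0,T)$, set
\[
\Theta(s,s')=\frac{|s-s'|^2}{2\alpha}+\frac\theta{T-t}+\frac\theta{T-t'}+\nu\sqrt{1+|z|^2},
\]
and let
\[
\mu=\max_{s,s',x}\big\{W(s,x)-Z(s',x)-\Theta(s,s')\big\}
\]
be attained at $(\hat s,\hat s',x_0)$. Fix $\theta>0$, and then $\nu>0$, so small that $\mu$ has a positive lower bound independent of $\alpha$, and that $C\nu<2\theta/T^2$. Here $C$ is the constant in \eqref{lip} at level $\kappa$. We have $|\hat s-\hat s'|^2=O(\alpha)$. The initial conditions and the uniform continuity of $g$ then force $\hat t,\hat t'>0$ for small $\alpha$. Fix such an $\alpha$, and set
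\[
\Sigma=\big\{x:\ W(\hat s,x)=W(\hat s,x_0),\ Z(\hat s',x)=Z(\hat s',x_0)\big\},\qquad O=\{\dist(\cdot,\Sigma)<\delta/2\},
\]
with $\delta$ as in Lemma \ref{L:flat}.

Given $x\in\ol O$, choose $y\in\Sigma$ with $|x-y|<\delta$. For $s$ near $\hat s$, Lemma \ref{L:flat} yields
\[
W(s,x)-Z(\hat s',y)\ \le\ \max_{\T^d}\big(W(s,\cdot)-Z(\hat s',\cdot)\big)\ \le\ \mu+\Theta(s,\hat s').
\]
Since $Z(\hat s',y)=Z(\hat s',x_0)$, this reads
\[
W(s,x)-\Theta(s,\hat s')\ \le\ W(\hat s,x_0)-\Theta(\hat s,\hat s').
\]
In the same way, for $s'$ near $\hat s'$ and $x\in\ol O$,
\[
Z(s',x)+\Theta(\hat s,s')\ \ge\ Z(\hat s',x_0)+\Theta(\hat s,\hat s').
\]

We may now apply condition (b) to both functions. All derivatives of $\Theta$ below are taken at $(\hat s,\hat s')$. For any $\ell'<\partial_t\Theta$ and $\ell>-\partial_{t'}\Theta$, we obtain an $(\ell',D_z\Theta)$-peak and an $(\ell,-D_{z'}\Theta)$-well at $x_0$ in $O$. The intersection of their cores lies in $\Sigma\subset O$. Since $|D_z\Theta+D_{z'}\Theta|\le\nu$, the well is also an $(\ell+C\nu,D_z\Theta)$-well. Proposition \ref{P:local} gives $\ell'\le\ell+C\nu$. Therefore
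\[
2\theta/T^2\ \le\ \partial_t\Theta+\partial_{t'}\Theta\ \le\ C\nu,
\]
which contradicts the choice of $\nu$.
\end{proof}

\subsection{Relaxed limits}

\begin{Lemma}\label{L:est}
Fix $\kappa$ and $g$. The following estimates hold uniformly in $\beta>0$ and $\eps\in(0,1]$.
\begin{itemize}
\item[\rm(i)] $|\beta V_i^\beta|\le C$, $\ |V_i^\beta-V_j^\beta|\le\hat c$, and $|v_i^\eps-v_j^\eps|\le\eps\hat c$.
\item[\rm(ii)] There is a continuous modulus $\omega$ such that $|v_i^\eps(t+h,z+k)-v_i^\eps(t,z)|\le\omega(h)+\omega(|k|)$ for all $h\ge0$ and $k\in\eps\Z^d$.
\item[\rm(iii)] Let $\tilde v^\eps$ have datum $\tilde g$. Suppose that $|g-\tilde g|\le N$ on $\R^d$, and $|g-\tilde g|\le\eta$ on $\{|z|\le2R\}$, with $R\ge1$. Then $|v_i^\eps-\tilde v_i^\eps|\le\eta+CNt/R$ for $|z|\le R$, where $C$ does not depend on the data $g,\tilde g$.
\end{itemize}
\end{Lemma}

\begin{proof}
Part (i) follows from comparison with constants and from the obstacle inequality.

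For (ii), let $g_\eta$ have bounded first and second derivatives and satisfy $|g-g_\eta|\le\eta$. For large $C_\eta$, the functions $g_\eta\pm(\eta+C_\eta t)$ are a supersolution and a subsolution for all $\eps\le1$. Hence $|v_i^\eps(h,\cdot)-g|\le\omega(h)$. The claim follows by comparison, since the system is invariant under shifts in time and shifts in $\eps\Z^d$.

For (iii), take a smooth $\gamma\ge0$ equal to $0$ for $|z|\le1$ and to $1$ for $|z|\ge2$. By \eqref{lip}, the function $\tilde v_i^\eps+\eta+N\gamma(z/R)+CNt/R$ is a supersolution, and it lies above $g$ at time zero. Apply comparison, and then exchange the two solutions.
\end{proof}

Define
\[
\ol W_g^\kappa(s,x)=\limsup_{\eps\to0,\ s'\to s,\ [z'/\eps]\to x}v_i^\eps(s'),\qquad
\ol\lambda^\kappa(x)=\limsup_{\beta\to0,\ y\to x}\beta V_i^\beta(y),
\]
and define $\ul W_g^\kappa$ and $\ul\lambda^\kappa$ with lower limits. The upper limits are upper semicontinuous, and the lower limits are lower semicontinuous. By Lemma \ref{L:est}, none of them depends on $i$. Moreover, $\ol W_g^\kappa$ and $\ul W_g^\kappa$ equal $g(z)$ at $t=0$, and they are uniformly continuous in $s$, uniformly in $x$.

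\begin{Proposition}\label{P:relaxed}
The functions $\ol W_g^\kappa$ and $t\ol\lambda^\kappa(x)$ are two-scale subsolutions of level $\kappa$. The functions $\ul W_g^\kappa$ and $t\ul\lambda^\kappa(x)$ are two-scale supersolutions of level $\kappa$.
\end{Proposition}

\begin{proof}
We omit $\kappa$ and $g$ from the notation. Fix $s_0$ with $t_0>0$, and $x_0\in\T^d$. Let $Q\subset\{t>0\}$ be a closed ball with center $s_0$ and small radius $r$. Choose $\eps_n\to0$ and $s_n\to s_0$ such that
\[
x_n:=[z_n/\eps_n]\to x_0,\qquad v_i^{\eps_n}(s_n)\to\ol W(s_0,x_0).
\]

\noindent{\bf Step I.} \emph{Condition {\rm(a)} for $\ol W$.} Let $\psi\in C^2(\T^d)$ be such that $\ol W(s_0,\cdot)-\psi$ has a strict global maximum at $x_0$. Choose $N_n\to\infty$ with $N_n(|s_n-s_0|^2+\eps_n)\to0$. Let $(s_n',i_n)$ maximize
\[
v_i^{\eps_n}(s)-\psi([z/\eps_n])-N_n|s-s_0|^2
\]
over $Q\times\I_m$. By Lemma \ref{L:loop}, we may choose $i_n$ so that the obstacle is not active. Boundedness gives $s_n'\to s_0$. Comparing with the value at $s_n$, and using that the maximum at $x_0$ is strict, we get $x_n':=[z_n'/\eps_n]\to x_0$. For large $n$,
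\[
2N_n(t_n'-t_0)\ \le\ F_{i_n}\Big(x_n',\ \frac{D\psi(x_n')}{\eps_n}+2N_n(z_n'-z_0),\ \frac{D^2\psi(x_n')}{\eps_n}+2\eps_nN_nI\Big).
\]
Multiplying by $\eps_n$ and using \eqref{lip}, we obtain $H(x_0,D\psi(x_0),D^2\psi(x_0))\ge0$.

\smallskip
\noindent{\bf Step II.} \emph{Condition {\rm(b)} for $\ol W$.} Let $O,\varphi,\ell$ be as in (b), and put $q=D_z\varphi(s_0)$. Adding a constant and $|s-s_0|^2$ to $\varphi$, we may assume that $\varphi(s_0)=\ol W(s_0,x_0)$ and
\begin{equation}\label{strict}
\ol W(s,x)-\varphi(s)\le-|s-s_0|^2\qquad\text{on }Q\times\ol O.
\end{equation}
For large $n$ and $x\in\ol O$, set
\[
\phi_i^n(x)=\frac1{\eps_n}\max\big\{v_i^{\eps_n}(s)-\varphi(s):\ s\in Q,\ [z/\eps_n]=x\big\}-\mu_n,\qquad R_n=\frac{r^2}{2\eps_n},
\]
where the constant $\mu_n$ is chosen so that the maximum of $\phi^n$ on $\ol O\times\I_m$ is zero. These functions are bounded and upper semicontinuous, and $|\phi_i^n-\phi_j^n|\le\hat c$.

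By \eqref{strict} and the choice of $s_n$, we have $\eps_n\mu_n\to0$ and $\eps_n\phi^n(x_n)\to0$. If $x$ belongs to the core, there is $s\in Q$ with $\ol W(s,x)\ge\varphi(s)$. By \eqref{strict}, this forces $s=s_0$ and $\ol W(s_0,x)=\ol W(s_0,x_0)$, as required.

It remains to check the subsolution property. Let $x\in O$ with $\phi_i^n(x)>-R_n$, and let $\bar s$ attain the maximum that defines $\phi_i^n(x)$. That maximum exceeds $-r^2/2+\eps_n\mu_n$. By \eqref{strict}, the values at points of $\partial Q$ with $[z/\eps_n]\in\ol O$ are at most $-r^2+o(1)$. Hence $\bar s$ is interior to $Q$ for all large $n$, uniformly in $x$.

If the obstacle in \eqref{hom} is active at $(\bar s,i)$, then $\phi_i^n(x)\le\Mc_i\phi^n(x)$. Otherwise, let $\psi$ touch $\phi_i^n$ from above at $x$. Then $v_i^{\eps_n}(s)-\varphi(s)-\eps_n\psi([z/\eps_n])$ has a local maximum at $\bar s$, so
\[
\partial_t\varphi(\bar s)\ \le\ F_i\big(x,\ D_z\varphi(\bar s)+D\psi(x),\ \eps_nD_z^2\varphi(\bar s)+D^2\psi(x)\big).
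\]
Since $\ell<\partial_t\varphi(s_0)$, this and \eqref{lip} imply $\ell\le F_i(x,q+D\psi(x),D^2\psi(x))$, provided $r$ was chosen small and $n$ is large. Neither threshold depends on $x$ or $\psi$. So $(\phi^n,R_n)$ is the required peak.

\smallskip
\noindent{\bf Step III.} \emph{The discounted limit.} Let $\ol\lambda-\psi$ have a strict global maximum at $x_0$. Choose $\beta_n\to0$ and $y_n\to x_0$ with $\beta_nV_i^{\beta_n}(y_n)\to\ol\lambda(x_0)$. Maximize $V_i^{\beta_n}-\psi/\beta_n$ over $\T^d\times\I_m$, select the index by Lemma \ref{L:loop}, and multiply the subsolution inequality by $\beta_n$. In the limit this gives (a).

For (b), the hypothesis with $W=t\ol\lambda$ implies
\[
\partial_t\varphi(s_0)=\ol\lambda(x_0)=\max_{\ol O}\ol\lambda,\qquad D_z\varphi(s_0)=0.
\]
With $\beta_n$ and $y_n$ chosen as above, set
\[
\mu_n=\max_{\ol O\times\I_m}V^{\beta_n},\qquad \phi^n=V^{\beta_n}-\mu_n,\qquad R_n=\frac{\ol\lambda(x_0)-\ell}{2\beta_n}.
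\]
Then $\beta_n\mu_n\to\ol\lambda(x_0)$ and $\phi^n(y_n)/R_n\to0$. For large $n$, we have $\beta_nV_i^{\beta_n}>\ell$ wherever $\phi_i^n>-R_n$. So $(\phi^n,R_n)$ is an $(\ell,0)$-peak, and $\ol\lambda=\ol\lambda(x_0)$ on its core.

\smallskip
\noindent{\bf Step IV.} \emph{Lower limits.} Repeat Steps I--III with minima in place of maxima and with the penalizing terms reversed in sign. No index needs to be selected, because a supersolution satisfies the differential inequality for every $i$. This gives $H_i\le0$ for every $i$ in (a). In (b), the inequality $\psi_i^n\ge\Mc_i\psi^n$ is inherited from the solutions, because it is preserved by minima.
\end{proof}

\subsection{Convergence results}

Let $\Gc$ be a countable dense subset of $C_0(\R^d)$. We consider countably many pairs $(\ul w^\kappa,\ol w^\kappa)_{\kappa\in K}$ of functions on $\T^d$. They are the pairs
\begin{equation}\label{pairs}
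\big(\ul W_g^\kappa(s,\cdot),\ \ol W_g^\kappa(s,\cdot)\big),\qquad g\in\Gc,\quad s\text{ rational with }t>0,
\end{equation}
together with the pair
\begin{equation}\label{pair0}
\Big(\min\big\{\ul W_0^\kappa(1,0,\cdot),\ul\lambda^\kappa\big\},\ \max\big\{\ol W_0^\kappa(1,0,\cdot),\ol\lambda^\kappa\big\}\Big).
\end{equation}
By Propositions \ref{P:comp} and \ref{P:relaxed}, every pair satisfies
\begin{equation}\label{chain}
\ul w^{\kappa'}\ \le\ \ol w^{\kappa'}\ \le\ \ul w^\kappa\ \le\ \ol w^\kappa\qquad\text{for }\kappa<\kappa'.
\end{equation}
Let $\Ec_\kappa$ be the union, over all pairs, of the sets $\{\ul w^\kappa<\ol w^\kappa\}$.

\begin{proof}[Proof of Theorem \ref{T:value}]
Fix a pair and a point $x$. By \eqref{chain}, the open intervals $(\ul w^\kappa(x),\ol w^\kappa(x))$, $\kappa\in K$, are disjoint. So at most countably many are nonempty. The same holds for the intervals $(\int\ul w^\kappa dx,\int\ol w^\kappa dx)$. Hence $\Ec_\kappa$ is null for all $\kappa$ outside a countable set $\Nc$. Since $\ol w^\kappa-\ul w^\kappa$ is upper semicontinuous, $\Ec_\kappa$ is a countable union of closed sets. It is therefore meager whenever it is null. This proves (i).

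For $g=0$ we have $v_i^\eps(t,z)=\eps V_i(t/\eps,[z/\eps])$. Thus $\ol W_0^\kappa(1,0,x)$ and $\ul W_0^\kappa(1,0,x)$ are the upper and lower limits of $V_i(T,y)/T$ as $T\to\infty$ and $y\to x$. Part (ii) says exactly that the two functions in \eqref{pair0} agree at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:hom}]
Let $x\notin\Ec_\kappa$. By continuity in $s$, we have $\ol W_g^\kappa(\cdot,x)=\ul W_g^\kappa(\cdot,x)$ for all $g\in\Gc$. For a general $g$, apply Lemma \ref{L:est}(iii) with $\tilde g\in\Gc$ close to a cutoff of $g$, with $N=\|g\|_\infty+1$, and let $\eta\to0$ and $R\to\infty$. This shows that the relaxed limits for $g$ are locally uniform limits of those for data in $\Gc$. The first assertion follows.

Now let $\kappa\notin\Nc$, let $Q$ be a compact box in $[0,\infty)\times\R^d$, and let $\eta>0$. The two relaxed limits are semicontinuous and agree almost everywhere. So there are continuous functions $\Phi_1,\Phi_2$ on $Q\times\T^d$ with
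\[
\Phi_1<\ul W_g^\kappa\le\ol W_g^\kappa<\Phi_2,\qquad \int_{Q\times\T^d}(\Phi_2-\Phi_1)<\eta.
\]
By compactness, for small $\eps$, both $v_i^\eps(s)$ and $W(s,[z/\eps])$ lie between $\Phi_1(s,[z/\eps])$ and $\Phi_2(s,[z/\eps])$ for almost every $s\in Q$. Each $\Phi_j(s,[z/\eps])$ converges weakly to $\int\Phi_j(s,x)\,dx$. Since $\eta$ is arbitrary, both convergence statements hold in $L^1(Q)$. Boundedness extends them to $L^p(Q)$.
\end{proof}

\begin{Remark}
In the examples of Remark \ref{R:ex}, the set $\{(\kappa,x):x\in\Ec_\kappa\}$ is covered by countably many Lipschitz graphs over $x$. Indeed, \eqref{slackH} holds there with $\delta=\min\{c_0(\kappa'-\kappa),1/4\}$ for some $c_0>0$. Fix a pair and a rational $r$, and consider the set where $\ul w^\kappa(x)<r<\ol w^\kappa(x)$. If it contains $(\kappa,x)$ and $(\kappa',y)$ with $\kappa<\kappa'$, then Lemma \ref{L:flat} and \eqref{chain} force $|x-y|\ge\delta$.
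\end{Remark}

\begin{proof}[Proof of Theorem \ref{T:erg}]
We first note that, if $H^\kappa[w]\ge0$, the set $P$ of maximum points of $w$ is a dominion of the controller. Indeed, suppose $\varphi|_P$ has a local minimum at $x$, which we may take to be strict. The maximum points of $nw-\varphi$ in a small closed ball around $x$ converge to $x$. By homogeneity, $H^\kappa(\cdot,D\varphi,D^2\varphi)\ge0$ at these points, and hence at $x$. Likewise, if $H^\kappa[w]\le0$, the minimum points of $w$ form a dominion of nature.

Fix one of the pairs. Then $H^\kappa[\ol w^\kappa]\ge0$ and $H^\kappa[\ul w^\kappa]\le0$ for every $\kappa$. Let $\kappa<\kappa'$ with $\kappa\in K_0$. Since $H^{\kappa'}\le H^\kappa$, the maximum set of $\ol w^{\kappa'}$ is a dominion of the controller at level $\kappa$. It therefore meets the minimum set of $\ul w^\kappa$. Evaluating \eqref{chain} at a common point gives
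\[
\max\ol w^{\kappa'}\ \le\ \min\ul w^\kappa.
\]
So the intervals $(\min\ul w^\kappa,\max\ol w^\kappa)$, $\kappa\in K_0$, are disjoint. For all but countably many $\kappa\in K_0$, every pair consequently consists of two equal constants. As in the previous proof, this extends to all $s$ and $g$. Equality of the relaxed limits, together with their independence of $x$, gives the stated uniform and locally uniform convergence.

Conversely, let $m=1$, and let $P$ and $B$ be disjoint dominions of the controller and of nature. Choose a Lipschitz $f$ with $1_P\le f\le1-1_B$. Then $1_P/\beta$ is a subsolution of \eqref{ell}, and $(1-1_B)/\beta$ is a supersolution. By comparison, $\beta V^\beta$ equals $1$ on $P$ and $0$ on $B$.
\end{proof}

\appendix
\section{Appendix: divergence under drift uncertainty alone}

We prove Theorem \ref{T:counter}. The game is modeled on the discrete counterexamples of \cite{Vig,Zil}, whose mechanism is isolated in \cite{SV}. Each player can reverse the payoff, at a small risk of losing forever. Here both effects are produced by noise, and a small drift can neither imitate nor prevent them.

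\medskip
\noindent{\bf Step I.} \emph{The game.} On $\R/2\pi\Z$, set
\[
b(\xi)=-\sin2\xi,\qquad J_0=[-\pi/4,\pi/4],\qquad J=J_0+\pi.
\]
At the endpoints of both arcs, $b$ has modulus one and points inward. Let $\chi\ge0$ be smooth, with zero set $J$. The state is $x=(\xi_0,\xi_1,\xi_2,y_1,y_2)$, and
\begin{align*}
d\xi_0&=(b(\xi_0)+e_0)\,dt+\big(\alpha_1(y_1)\chi(\xi_0)+\alpha_2(y_2)\chi(\xi_0+\pi)\big)\,dB^0,\\
d\xi_j&=(b(\xi_j)+e_j)\,dt+\rho_j(y_j)\chi(\xi_j)\,dB^j,\qquad j=1,2,\\
dy_1&=(a+e_3)\,dt,\qquad dy_2=(u+e_4)\,dt,
\end{align*}
with independent Brownian motions $B^0,B^1,B^2$. The controller chooses $|a|\le1$. Nature chooses $|u|\le1$ and $|e|\le\kappa\le1/2$.

The quadruple $(\alpha_1,\rho_1,\alpha_2,\rho_2)$ belongs to the set $\mathcal X$ of quadruples of nonnegative smooth periodic functions that vanish on $[-\pi,0]$. With the $C^\infty$ topology, $\mathcal X$ is a complete metric space. The reward is a fixed smooth function $f$ with values in $[0,1]$ such that
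\[
f=1\ \text{ if }\xi_1\in J_0\text{ and }(\xi_2\in J\text{ or }\xi_0\in J),\qquad
f=0\ \text{ if }\xi_2\in J_0\text{ and }(\xi_1\in J\text{ or }\xi_0\in J_0).
\]
These two closed sets are disjoint, so $f$ exists.

The Hamiltonian has the form $F-\kappa|p|$ and satisfies Isaacs' condition. By \cite{FS}, $V(T,x)$ is both the upper and the lower value of the game with payoff $\mathbb E\int_0^Tf\,dt$, played with nonanticipative strategies against controls. We start from the compact set
\[
D=\{\xi_1,\xi_2\in J_0,\ y_1,y_2\in[-\pi,0]\}.
\]

\noindent{\bf Step II.} \emph{Two facts on the circle.} Let $d\xi=(b(\xi)+e)\,dt+\vartheta\chi(\xi)\,dB$, where $e$ and $\vartheta$ are progressively measurable, $|e|\le1/2$ and $0\le\vartheta\le C$. Choose $r_0>0$ such that, outside $J$ and within distance $r_0$ of it, the drift points toward $J$ with speed at least $1/4$.

\smallskip
(1) \emph{The process never leaves $J$. If $\vartheta=0$, it never leaves $J_0$ either.} The second claim is clear. For the first, take a $C^2$ function $G$ that is positive outside $J$ and equals $\dist(\cdot,J)^3$ near $J$. The drift of $G(\xi)$ is at most $C'G(\xi)$, and Gronwall's lemma applies.

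\smallskip
(2) \emph{Suppose that $\vartheta\ge c>0$ during a time $h$ after a stopping time. Then $\xi$ reaches $J$ within that time with conditional probability at least $p_0=p_0(c,C,h)>0$.} To see this, let $r_1=\frac12\min\{r_0,h/8\}$. While $\dist(\xi,J)>r_1$, the volatility is bounded below and the drift is bounded. Writing the martingale part as a time-changed Brownian motion, we get a positive lower bound for the probability of coming within $r_1$ of $J$ in time $h/2$. From then on, $\dist(\xi_t,J)+t/4$ is a supermartingale until the distance reaches $0$ or $r_0$. By optional stopping, the probability of not reaching $J$ in a further time $h/2$ is at most $r_1/\min\{r_0,h/8\}=1/2$.

\medskip
\noindent{\bf Step III.} \emph{Quadruples that favor one player.} Let $\mathcal X_1\subset\mathcal X$ consist of the quadruples such that
\begin{itemize}
\item for some $\bar y\in(0,\pi)$, we have $\alpha_1(\bar y)>0$ and $\rho_1=0$ on $[-\pi,\bar y]$;
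\item $\rho_2>0$ on the compact set $S=\operatorname{supp}\alpha_2$.
\end{itemize}
We claim that, for such a quadruple, $V(T,\cdot)\ge T-C$ on $D$, with $C$ independent of $T$.

The controller cancels $e_3$, increases $y_1$ to $\bar y$ at speed $1/2$, and holds it there. This is completed by time $4\pi$. By (1), $\xi_1$ stays in $J_0$. Let $\zeta$ be the time at which $\xi_2$ reaches $J$. After $\zeta$, the reward is $1$ forever.

Let $\tau_1$ be the first time from $4\pi$ on at which $y_2\in S$, and $\tau_{n+1}$ the first such time from $\tau_n+1$ on. The speed of $y_2$ is at most $3/2$. So there are $c>0$ and $h\in(0,1)$ such that $\rho_2(y_2)\ge c$ on $[\tau_n,\tau_n+h]$. By (2),
\[
\P(\tau_n<\zeta)\le(1-p_0)^{n-1}.
\]
On $[4\pi,\tau_1)$ and on each $[\tau_n+1,\tau_{n+1})$, the volatility of $\xi_0$ is $\alpha_1(\bar y)\chi(\xi_0)$. Apply (1) and (2) to the process continued with this volatility beyond the end of the interval. It follows that the conditional expected time spent by $\xi_0$ outside $J$ during each such interval is at most a constant $C_1$. The expected total time with $f<1$ is thus at most
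\[
4\pi+C_1+(1+C_1)\sum_{n\ge1}(1-p_0)^{n-1},
\]
whatever nature does. This proves the claim.

Define $\mathcal X_2$ by exchanging the indices $1$ and $2$. For a quadruple in $\mathcal X_2$, nature takes $e=0$ and moves $y_2$ to $\bar y$. The same argument, with $J_0$ as the target of $\xi_0$, gives $V(T,\cdot)\le C$ on $D$.

\medskip
\noindent{\bf Step IV.} \emph{Conclusion by Baire's theorem.} The set $\mathcal X_1$ is dense in $\mathcal X$. Indeed, all four functions vanish to infinite order at $0$ and $\pi$, so cutting them off approximates them by functions with compact support in $(0,\pi)$. Then add to $\alpha_1$ and $\rho_2$ a small multiple of a smooth function that is positive on $(0,\pi)$ and zero elsewhere. The result lies in $\mathcal X_1$. Likewise, $\mathcal X_2$ is dense.

For each integer $n\ge1$, let $\mathcal O_n^+$ be the set of quadruples such that, at level $\kappa=1/2$, we have $\min_DV(T,\cdot)>(1-1/n)T$ for some $T>n$. Let $\mathcal O_n^-$ be the set such that, at level $\kappa=0$, we have $\max_DV(T,\cdot)<T/n$ for some $T>n$. These sets are open, because finite horizon values depend continuously on the coefficients. They are dense by Step III. By Baire's theorem, some quadruple belongs to all of them. Since $0\le V\le T$ and $V$ is nonincreasing in $\kappa$, this quadruple has the required property on $D$ for every $\kappa\in[0,1/2]$. \hfill$\Box$

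\end{document}
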